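# A short proof of the fine structure theorem for 3-coloring triangle-free graphs on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a series of three papers, Dvořák and Lidický determined the two kinds of cylindrical pieces left open in the Dvořák–Král'–Thomas structure theorem for 3-coloring triangle-free graphs on surfaces. We give a short proof of their theorem that uses no result of those three papers. Quadrangulated cylinders are handled by one shortest-path argument. Cylinders bounded by 4-cycles are reduced to the earlier list of planar 4-critical graphs with four triangles. The reduction rests on an algebraic strengthening of Grötzsch's theorem: the 3-colorings of a triangle-free planar graph $G$ span $\mathbb Z_3^{V(G)}$.

## 1. Introduction

### The theorem

Graphs are finite and simple. A *coloring* is a proper coloring with colors in $\mathbb Z_3$. Surfaces are compact and connected, and their boundary components are *cuffs*. Let $G$ be an embedded graph and $h$ a face of a subgraph of $G$. As in [7], $G_h$ is the part of $G$ drawn in the closure of $h$, cut open along the boundary of $h$.

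A *quadrangulation* is an embedded graph whose faces are open disks bounded by 4-cycles. For a coloring $\psi$ and an edge $uv$, define $\delta_\psi(u,v)\in\{1,-1\}$ by $\delta_\psi(u,v)\equiv\psi(v)-\psi(u)\pmod 3$. Extend $\delta_\psi$ additively to walks. On an orientable surface, a coloring of the boundary satisfies the *winding number constraint* if $\delta_\psi$ sums to zero over the consistently oriented boundary cycles. On a non-orientable surface the constraint is a parity condition [10, Observation 1.3], whose form we never use.

A *wide forced extension quadrangulation* is a quadrangulation of the cylinder such that, for some $m$:

- the boundary cycles have length $m$ and are at distance at least $4m$;
- no non-contractible cycle is shorter than $m$;
- the boundary cycles are the first and last terms of a sequence of non-contractible $m$-cycles in which consecutive terms intersect.

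The *reduced Thomas–Walls graph* $T'_n$ consists of 4-cycles $a_ib_ic_id_i$ for $1\le i\le n$, where $a_{i+1}=b_i$, together with the edges $d_ic_{i+1}$. Its *interface pairs* are $a_1c_1$ and $b_nd_n$. Adding them as edges gives the *Thomas–Walls graph* $T_n$.

A *patch* is a quadrangulation of the disk bounded by a chordless 6-cycle. To patch a vertex $v$ with exactly three neighbors $x,y,z$, delete $v$, draw in its place a hexagon $xz'yx'zy'$ with new vertices $x',y',z'$, and fill the hexagon with a patch. *Patching* means doing this at an independent set of vertices of degree three. A *patched Thomas–Walls graph* is obtained from some $T'_n$ by patching. Its *end cycles* are those arising from the first and last 4-cycles.

**Theorem 1** (Dvořák and Lidický [10, Theorem 1.5]). *For every surface $\Sigma$ and integer $k\ge0$ there is $\beta$ with the following property. Let $G$ be a triangle-free graph embedded in $\Sigma$ so that the cuffs trace cycles of total length at most $k$. Suppose that every contractible cycle of length at most 5 bounds a face. Then $G$ has a subgraph $H$ with at most $\beta$ vertices, containing the boundary cycles, such that each face $h$ of $H$ satisfies one of the following.*

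- *(a) Every precoloring of the boundary of $h$ extends to $G_h$.*
- *(b) $G_h$ is a quadrangulation, and every precoloring of the boundary of $h$ satisfying the winding number constraint extends to $G_h$.*
- *(c) $h$ is an open cylinder, and $G_h$ is a wide forced extension quadrangulation whose boundary cycles have length divisible by 3.*
- *(d) $h$ is an open cylinder, and $G_h$ is a patched Thomas–Walls graph.*

### Previous work

Theorem 1 refines the following result, which is the starting point both in [10] and here.

**Theorem 2** (Dvořák, Král' and Thomas [7]). *Theorem 1 holds, assuming only that contractible 4-cycles bound faces, if (c) and (d) are replaced by:*

- *(c′) $h$ is an open cylinder and $G_h$ is a quadrangulation.*
- *(d′) $h$ is an open cylinder and both its boundary cycles have length 4.*

The only proof of Theorem 1 that I know is the original one. For (c′), it constructs homomorphisms to cycles by induction, quotes three coloring lemmas from [6, 7], and combines them in a double induction with five kinds of pieces. For (d′), it quotes the main theorem of [9]. That theorem rests on the chain theorem of [8], which in turn needs a classification of planar graphs with two triangles and a precolored 4-cycle.

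### What is new

We prove Theorem 1 in full, without using any result of [8, 9, 10] or the three quoted lemmas.

1. **Case (c′)** takes one proposition (Section 3), proved from scratch. It replaces Sections 2 and 3 of [10] and the three lemmas. A reader willing to quote [9], as [10] does, needs no other new argument.
2. **Case (d′)** takes one short theorem and three lemmas (Sections 4 and 5), in place of the papers [8, 9].

The idea for (d′) is as follows. Borodin et al. [3] listed the planar 4-critical graphs with four triangles. Their list tells us when two 4-cycles can be precolored *up to a separate permutation of the colors on each*. It says nothing about the relative permutation, and this is the difficulty. We show that if a long chain of 4-cycles remembered anything about that permutation, then its colorings would satisfy a linear equation. Theorem 4, which I believe is new, says that there is no such equation.

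Several ideas are borrowed. Section 3 is a shortest-path form of the flow arguments in [2, 7, 11], and its last obstruction is essentially that of Dvořák and Pekárek [11]. Following colorings along a chain of 4-cycles is the strategy of [8]. Collapsing 4-faces and then counting edges comes from [5].

## 2. Quoted results and conventions

Besides Theorem 2 we use four results, all older than [8, 9, 10]. A graph is *4-critical* if it has no coloring but all its proper subgraphs do.

**(E)** (Grötzsch; Aksenov [1]; Gimbel and Thomassen [12].) Every triangle-free plane graph has a coloring. Any coloring of an induced facial cycle of length at most 6 extends to the graph, unless the cycle has length 6 and every two opposite vertices have the same color.

**(S)** (Dvořák, Kawarabayashi and Thomas [4, Section 2].) In a triangle-free plane graph, every 4-face has two opposite vertices whose identification creates no triangle. Moreover, a triangle-free plane graph $G$ of minimum degree at least three has one of the following.

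- A facial cycle $v_1v_2v_3\dots$ of length 4 or 6 such that identifying $v_1$ with $v_3$ creates no triangle.
- A facial cycle $v_1\dots v_5$ in which $v_1,\dots,v_4$ have degree three, with distinct neighbors $x_1,\dots,x_4$ outside the cycle. In $G_0=G-\{v_1,\dots,v_4\}$, the vertices $x_3,x_4$ have at most one common neighbor. Identifying $x_2$ with $v_5$ in $G_0$, and then $x_3$ with $x_4$, creates no loop or triangle at either stage.

**(K)** (Kostochka and Yancey [5].) Every 4-critical graph $F$ satisfies $3|E(F)|\ge5|V(F)|-2$.

**(T)** (Aksenov [1]; Borodin et al. [3, Theorems 4 and 5, Lemma 19, Claim 21].) Let $F$ be a plane 4-critical graph with at most four triangles. Then $F$ has exactly four triangles, and its faces have length at most 5. It is obtained by patching from a graph $F_0$, which is some $T_n$ with at most two edges replaced by Havel's *quasi-edge*. The triangles of $F$ are those of $F_0$, except that $vxy$ becomes $z'xy$ when $v$ is patched.

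All we need about the quasi-edge is that it contains a triangle sharing no edge with another triangle.

A 4-critical graph has no separating triangle. So in a plane 4-critical graph every triangle bounds a face, and every edge lies in at most two triangles. Hence (T) gives:

**(T′)** A planar graph has a coloring if all its triangles, with at most one exception, contain a common edge.

Call a subgraph *good* if it contains the boundary cycles and each of its faces satisfies one of (a)–(d). We construct good subgraphs by *refinement*. Suppose that $H$ has bounded size and contains the boundary cycles, and that each $G_h$ has a good subgraph of bounded size. Then the union of $H$ with the images of these subgraphs is good and has bounded size.

## 3. Quadrangulations

**Proposition 3.** *A quadrangulation $G$ of the disk or cylinder with total boundary length $k$ has a good subgraph of size bounded in terms of $k$.*

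*Proof.* We treat the disk and then the cylinder, each by induction on $k$. Let $C_1$, and in the cylinder $C_2$, be the boundary cycles. We may assume that some precoloring $\psi$ satisfies the winding number constraint and does not extend, since otherwise the boundary is good by (b). Put $m=|\delta_\psi(C_1)|$. Then $3\mid m$. In the disk $m=0$, and in the cylinder $m\le\min(|C_1|,|C_2|)$.

**Weights.** Extend $\delta_\psi$ to an antisymmetric function $\delta$ on all directed edges, with odd integer values and sum zero around each face. To do so, take a rooted spanning tree of the dual graph, and give arbitrary odd values to the interior edges that it does not cross. Solve for the remaining values from the leaves towards the root. Each is minus a sum of three odd numbers, so it is odd. The equation at the root follows from the winding number constraint.

Thus $\delta(K)=0$ for contractible cycles $K$, and $\delta(K)=\pm m$ for the others. Give each directed edge $uv$ the even *weight* $1-\delta(u,v)$, so that a walk $W$ has weight $|W|-\delta(W)$. Contract each $C_i$ to a vertex $s_i$, keeping all interior edges, and call the resulting weighted digraph $G'$. Write $\operatorname{w}(u,v)$ for the least weight of a path from $u$ to $v$ in $G'$.

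*Claim. Either $G'$ has a cycle of negative weight, or we are in the cylinder and $\operatorname{w}(s_1,s_2)+\operatorname{w}(s_2,s_1)\le2$.*

Suppose not. In the disk put $p(v)=\operatorname{w}(s_1,v)$. In the cylinder put
$$p(v)=\min\{\operatorname{w}(s_1,v),\ t+\operatorname{w}(s_2,v)\},$$
where $t$ is even and $-\operatorname{w}(s_2,s_1)\le t\le\operatorname{w}(s_1,s_2)$. Then $p$ takes even values, equals $0$ on $C_1$ and $t$ on $C_2$, and satisfies $p(v)-p(u)\le1-\delta(u,v)$ on every edge. So
$$\delta'(u,v)=\delta(u,v)+p(v)-p(u)$$
is odd, antisymmetric and at most 1. Hence it equals $\pm1$.

The sum of $\delta'$ along any closed walk is divisible by 3. Summing $\delta'$ along paths from $C_1$ therefore defines a coloring of $G$ that equals $\psi$ on $C_1$. On $C_2$ it equals $\psi+t+t_0$, for a constant $t_0$ independent of $t$. Three consecutive even values of $t$ are available, so one of them gives an extension of $\psi$. This contradiction proves the claim.

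A negative cycle of $G'$ passes through none, one or both of the $s_i$. So the claim leaves three cases.

**Case 1: a path $P$ of negative weight meets the boundary exactly in its ends, both on the same $C_i$.** If an arc $R$ of $C_i$ bounds a disk together with $P$, then $|P|<\delta(P)=\delta_\psi(R)\le|R|$. So $P$ cuts a disk into two disks with shorter boundaries. It cuts a cylinder into a disk and a cylinder with shorter boundary. Refine by induction.

**Case 2: some non-contractible cycle $K$ is shorter than $m$.** Then $K$ is shorter than both boundary cycles. Each face of $C_1\cup K\cup C_2$ is a disk or a cylinder with total boundary length less than $k$. Refine by induction.

**Case 3: Case 2 fails, and there are paths from $C_1$ to $C_2$ and back of total weight at most 2.** Join them by boundary arcs into a closed walk $W$ of weight at most $2k+2$. Split $W$ into cycles and walks of the form $uvu$. Each part has non-negative even weight. So at most $k+1$ parts have positive weight, and their total length is at most $L=2k+2+(k+1)k$.

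The parts of weight zero are non-contractible $m$-cycles. Let $U_1,\dots,U_r$ be the components of their union, in order from $C_1$ to $C_2$. Since $W$ is connected, $r\le L+1$.

We check that each $U_j$ lies between two of its non-contractible $m$-cycles $A_j$ and $B_j$. Cap the cuffs with disks. For a non-contractible cycle $K$, let $D(K)$ be its side containing the first cap. Choose a non-contractible $m$-cycle $A\subseteq U_j$ with $D(A)$ minimal, and let $K\subseteq U_j$ be any other. The boundaries of the faces of $A\cup K$ containing the first and second cap contain non-contractible cycles $A'$ and $B'$, respectively. An edge common to $A'$ and $B'$ lies in both $A$ and $K$. Hence $|A'|+|B'|\le2m$, and so $|A'|=m$. As $D(A')\subseteq D(A)\cap D(K)$, minimality gives $D(A)\subseteq D(K)$. Put $A_j=A$, and choose $B_j$ symmetrically.

Let $H$ be the union of $C_1$, $C_2$ and all the $A_j,B_j$. Its faces are disks and cylinders. A cylinder between $A_j$ and $B_j$ contains $U_j$ in its closure, so it satisfies (c) unless it is crossed by a path shorter than $4m$. Every other cylindrical face is crossed by $W$ along edges of parts of positive weight, hence by a path of length at most $L$. Add these short paths to $H$. Now every face not satisfying (c) is a disk with bounded boundary length, and we refine it by the disk case. ∎

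## 4. The colorings span

**Theorem 4.** *Let $G$ be a triangle-free planar graph. If a linear form $\ell(\varphi)=\sum_v\ell_v\varphi(v)$ over $\mathbb Z_3$ vanishes on all colorings of $G$, then every $\ell_v$ is zero.*

*Proof.* Take a counterexample with the fewest vertices.

First, $\ell_v=0$ whenever $v$ has degree at most three. Indeed, add pendant edges to make the degree three, and replace $v$ by an empty hexagon through its neighbors. By (E), a 2-coloring of the hexagon extends. So $G-v$ has a coloring in which all neighbors of $v$ have the same color (a known fact, see [13]). Both other colors are available at $v$, and hence $\ell_v=0$.

If $v$ has degree at most two, every coloring of $G-v$ extends to $G$, so $G-v$ is a smaller counterexample. Hence (S) applies.

In the first outcome of (S), identify $v_1$ with $v_3$. By minimality, $\ell$ becomes the zero form. So $\ell(\varphi)=\lambda(\varphi(v_1)-\varphi(v_3))$ for some $\lambda$. But $G+v_1v_3$ has a coloring by (T′), so $\lambda=0$.

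In the second outcome we use the following observation.

> (∗) A coloring $\varphi$ of $G_0$ with $\varphi(x_2)=\varphi(v_5)$ extends to $G$, unless $\varphi(x_3)=\varphi(v_5)\ne\varphi(x_4)$.

To see this, color $v_1$ and then $v_2$ greedily. We can finish on the edge $v_3v_4$ unless $\{\varphi(v_2),\varphi(x_3)\}$ and $\{\varphi(v_5),\varphi(x_4)\}$ are the same two-element set. Since $\varphi(v_2)\ne\varphi(x_2)=\varphi(v_5)$, this is the stated exception.

Identify $x_2$ with $v_5$ and $x_3$ with $x_4$ in $G_0$. The result is a triangle-free minor of $G$, and by (∗) all its colorings extend to $G$. The coefficients of $v_1,\dots,v_4$ vanish, so minimality gives
$$\ell(\varphi)=\lambda\bigl(\varphi(x_2)-\varphi(v_5)\bigr)+\mu\bigl(\varphi(x_3)-\varphi(x_4)\bigr).$$

Next, identify only $x_2$ with $v_5$ in $G_0$, call the new vertex $z$, and add the edges $zx_3$ and $x_3x_4$. This graph is again a minor of $G$, and all its triangles but at most one contain $zx_3$. By (T′) it has a coloring, which extends to $G$ by (∗). Hence $\mu=0$.

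Finally, (E) gives a coloring with $\varphi(v_2)=\varphi(v_5)$. It has $\varphi(x_2)\ne\varphi(v_5)$, so $\lambda=0$. ∎

## 5. Chains of 4-cycles

A *tube* is a triangle-free graph in the sphere with two distinguished faces, its *holes*, bounded by 4-cycles $Q=abcd$ and $Q'=a'b'c'd'$. These cycles are its *ends*, and they may intersect. A tube is *clean* if every hole-free open disk bounded by a cycle of length at most 5 is a face.

A *ring* is a 4-cycle separating the holes. Rings are *in order* if their sides containing the first hole increase. The part of a tube between two such rings is a tube, and is clean if the original is. Colorings of the two rings are *compatible* if they extend to a common coloring of that part. Compatibility composes along rings in order. By (E), every coloring of one ring is compatible with some coloring of the other.

The group $S_3$ of color permutations has three orbits, or *types*, on the 18 colorings of $abcd$. They are the colorings with $\varphi(a)\ne\varphi(c)$, those with $\varphi(b)\ne\varphi(d)$, and the 2-colorings. The first two types use all three colors, and we call them *full*.

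**Lemma 5.** *Let $X$ be a clean tube having no coloring with both $\varphi(a)\ne\varphi(c)$ and $\varphi(a')\ne\varphi(c')$.*

1. *$X$ consists of a patched $T'_n$ with interface pairs $ac$ and $a'c'$, together with possibly some of $b,d,b',d'$ as additional vertices of degree two outside its end cycles. Moreover, $n\ge\operatorname{dist}(Q,Q')$.*
2. *Every coloring $\alpha$ of $Q$ with $\alpha(a)\ne\alpha(c)$ is compatible with a full coloring of $Q'$. If $\operatorname{dist}(Q,Q')\ge4$, then $\alpha$ is compatible with all six colorings of one full type.*

*Proof.* (1) Draw the edges $ac$ and $a'c'$ in the holes (only one if they coincide), and take a 4-critical subgraph $F$. Every triangle of $F$ contains an added edge, and each edge lies in at most two triangles. By (T), $F$ has exactly four triangles, two on each added edge.

By the description of triangles in (T), the added edges are edges of $F_0$ with unpatched ends, and they pair up the four triangles of $F_0$. So $F_0$ has no quasi-edge. Thus $F_0=T_n$, and the added edges are its interface pairs.

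The holes are covered by the closures of the four triangular faces of $F$. Its other faces have length at most 5, so they are faces of $X$. Let $ab^*c$ be the face of $F$ containing the half $abc$ of the first hole. Either $b=b^*$, or $abcb^*$ bounds a face of $X$ and $b$ has degree two. The same holds for $d,b',d'$.

Finally, $a_1b_1b_2\dots b_n$ is a path of length $n$ from $Q$ to $Q'$, and none of its vertices is patched.

(2) Every coloring of $T'_n$ gives a coloring of $X$ with the same colors on the ends. Indeed, the patch replacing $v$ is bipartite. Give the class of $x',y',z'$ the color of $v$, and give the other new vertices a different color. An additional vertex $b$ gets the color of $b^*$.

In $T'_n$, suppose $(a_i,c_i)$ has distinct colors $(p,q)$. Then $b_i$ and $d_i$ get the third color $r$, and $(a_{i+1},c_{i+1})$ can be colored $(r,p)$ or $(r,q)$. After one, two and three steps we reach two, four and all six ordered pairs of distinct colors. Together with $n\ge\operatorname{dist}(Q,Q')$, this proves both assertions. ∎

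**Lemma 6.** *In a tube with $Q\ne Q'$, every coloring $\alpha$ of $Q$ is compatible with a full coloring of $Q'$.*

*Proof.* Take a counterexample $X$ with $|V(X)|+|E(X)|$ least. By (E), it is clean.

Suppose that $\alpha$ is full, say $\alpha(a)\ne\alpha(c)$. If some coloring has $\varphi(a)\ne\varphi(c)$ and $\varphi(a')\ne\varphi(c')$, permute its colors to match $\alpha$. If none does, apply Lemma 5. So $\alpha$ is a 2-coloring.

There is no ring $K$ other than $Q$ and $Q'$. Otherwise we could extend $\alpha$ as far as $K$ and apply minimality between $K$ and $Q'$.

Suppose that $X$ contains $K_{2,3}$. As $X$ is clean, the holes lie in different faces of this subgraph. These faces are bounded by $Q$ and $Q'$, so $X=K_{2,3}$. Giving the third color to the vertex outside $Q$ makes $Q'$ full, a contradiction. Hence no two distinct 4-cycles share a pair of opposite vertices. In particular, they share at most two vertices.

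A 4-cycle other than $Q,Q'$ would bound a face. By (S), we could collapse that face by identifying two opposite vertices without creating a triangle. The ends would remain distinct 4-cycles, giving a smaller counterexample. So $Q$ and $Q'$ are the only 4-cycles of $X$.

Now identify $a$ with $c$ and $b$ with $d$, add the edge $a'c'$, and suppress parallel edges. The resulting graph has no coloring, so it has a 4-critical subgraph $F$.

Suppose that $F$ contains both identified vertices. Lift its edges other than $ab$ and $a'c'$ to $X$, and add $Q$. This gives a connected plane graph $Y$ with
$$|V(Y)|=|V(F)|+2,\qquad |E(Y)|\ge|E(F)|+2.$$
All faces of $Y$ have length at least 5, except for at most two of length 4. Euler's formula gives $3|E(Y)|\le5|V(Y)|-8$. Hence $3|E(F)|\le5|V(F)|-4$, contrary to (K).

By symmetry, then, $F$ avoids the vertex obtained from $a$ and $c$. So $X$ has no coloring with $\varphi(b)=\varphi(d)$ and $\varphi(a')\ne\varphi(c')$. Since $\varphi(a)\ne\varphi(c)$ implies $\varphi(b)=\varphi(d)$, Lemma 5 applies. The only 4-cycles of $X$ are its two ends, so $X=T'_2$.

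In $T'_2$, the vertex $a_2=b_1$ has the same color under $\alpha$ as $d_1$, which is adjacent to $c_2$. Thus every extension of $\alpha$ is full on $Q'$, a contradiction. ∎

The next lemma says that a long chain forgets the permutation of colors.

**Lemma 7.** *Let $K_0,\dots,K_{36}$ be disjoint rings, in order, in a clean tube. Every coloring $\alpha$ of $K_0$ is compatible with all six colorings of some full type on $K_{36}$.*

*Proof.* For a coloring $\chi$ of $K_i$, put
$$P(\chi)=\{\pi\in S_3:\ \pi\alpha\text{ is compatible with }\chi\}.$$
Then $P(\sigma\chi)=\sigma P(\chi)$. Also $P(\chi)\subseteq P(\chi')$ whenever $\chi'$ is a compatible coloring of a later ring. Let $m_i$ be the maximum of $|P(\chi)|$ over the colorings of $K_i$. This sequence is non-decreasing, and $m_0=1$.

It suffices to show that $m_i<6$ implies $m_{i+7}>m_i$. For then $m_{35}=6$, and Lemma 6 gives a full coloring $\chi$ of $K_{36}$ with $P(\chi)=S_3$, which is the assertion.

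Suppose that $m_i=m_{i+7}<6$. By Lemma 6, $K_{i+1}$ has a full coloring $\chi_0$ for which $P=P(\chi_0)$ has size $m_i$.

**Step 1: for every coloring $\chi$ of $K_{i+6}$ or $K_{i+7}$, the set $P(\chi)$ is a translate $\sigma P$.**

Suppose that $\chi_0$ is compatible with no coloring of one of the full types on $K_{i+5}$. These two rings are at distance at least 4. By Lemma 5, there is a coloring $\chi'$ of $K_{i+5}$ such that $\chi_0$ is compatible with $\sigma\chi'$ for every $\sigma$. Then $P(\chi')\supseteq\sigma^{-1}P$ for every $\sigma$. So $P(\chi')=S_3$, a contradiction.

Hence $\chi_0$ is compatible with colorings of both full types on $K_{i+5}$. So $P(\chi')$ contains a translate of $P$ for every full coloring $\chi'$ of $K_{i+5}$. By Lemma 6, applied backwards, $\chi$ is compatible with such a $\chi'$. Thus $P(\chi)$ contains a translate of $P$, and equals it because $|P(\chi)|\le m_i$.

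**Step 2: a linear equation.**

Regard $S_3$ as the group of maps $x\mapsto\varepsilon x+t$ on $\mathbb Z_3$, where $\varepsilon=\pm1$. The stabilizer $\Gamma=\{\sigma:\sigma P=P\}$ is a proper subgroup. So it fixes a color $x_0$, or it is the group of translations.

For $\chi$ with $P(\chi)=\sigma P$, define $g(\chi)=\sigma(x_0)$ in the first case and $g(\chi)=\sigma(1)-\sigma(0)$ in the second. This value depends only on the coset $\sigma\Gamma$, hence only on $P(\chi)$. On each of $K_{i+6}$ and $K_{i+7}$, the function $g$ is not identically zero and satisfies
$$g(\varepsilon\chi+t)=\varepsilon g(\chi)+st,$$
where $s=1$ in the first case and $s=0$ in the second.

There are three types, so at most 27 functions on the colorings of a 4-cycle obey this rule. The 27 linear forms with coefficient sum $s$ obey it, and they are distinct functions by Theorem 4. Therefore $g$ is a non-zero linear form on each of the two rings.

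Let $\varphi$ be any coloring of the tube between $K_{i+6}$ and $K_{i+7}$. Its restrictions to the two rings have nested $P$-sets of equal size, hence equal $P$-sets. So
$$g(\varphi|_{K_{i+6}})-g(\varphi|_{K_{i+7}})=0.$$
The rings are disjoint, so the left side is a non-zero linear form. This contradicts Theorem 4. ∎

## 6. Proof of Theorem 1

We regard a tube with disjoint ends as drawn in the cylinder, by removing its holes. In a triangle-free graph, a closed walk of length 4 or 5 is a cycle or uses each of its edges at least twice. Consequently, the property that disks bounded by cycles of length at most 5 are faces passes to the pieces cut out below.

**Proposition 8.** *A clean tube $X$ with disjoint ends has a good subgraph of size bounded by an absolute constant.*

*Proof.* Choose rings $Q=R_0,R_1,\dots,R_t=Q'$ in order, such that consecutive rings either intersect or have no other ring between them. A maximal sequence of distinct rings in order has this property. Among all sequences with the property, take one with $t$ least. Then $R_i$ and $R_j$ are disjoint whenever $j\ge i+2$.

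**Faces between consecutive rings can be refined.** If $R_i$ and $R_{i+1}$ intersect, each face between them is a disk with boundary length at most 8. Apply Theorem 2 to each such disk. If they are disjoint, subdivide one edge of each ring, and apply Theorem 2 to the cylinder between them.

In both cases every 4-cycle of the piece bounds a face, so (d′) cannot occur. Faces of kind (c′) are refined by Proposition 3. A subdividing vertex lies on no 4-face, since $X$ is triangle-free. So the face of the resulting subgraph incident with that vertex satisfies (a). It still satisfies (a) when the subdivision is undone, because a vertex of degree two can always be colored.

**Conclusion.** If $t<152$, refine $R_0\cup\dots\cup R_t$. If every precoloring of $Q\cup Q'$ extends, then $Q\cup Q'$ is good by (a). So assume that $t\ge152$, and that colorings $\alpha$ of $Q$ and $\alpha'$ of $Q'$ are incompatible.

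Apply Lemma 7 to $\alpha$ and $R_0,R_2,\dots,R_{72}$, and to $\alpha'$ and $R_t,R_{t-2},\dots,R_{t-72}$. We obtain a full type on $R_{72}$ whose colorings are all compatible with $\alpha$, and a full type on $R_{t-72}$ whose colorings are all compatible with $\alpha'$. No coloring of the tube between these two rings has both types, since it would make $\alpha$ and $\alpha'$ compatible.

By Lemma 5, this tube is a patched $T'_n$ with $n\ge4$, together with at most four vertices of degree two. Let $H$ consist of its two end cycles and the rings $R_i$ with $i\le72$ or $i\ge t-72$. The end cycles are disjoint, and the face between them satisfies (d). Every other face of $H$ is a face of $X$, and so satisfies (a), or lies between consecutive rings and can be refined. ∎

*Proof of Theorem 1.* If $\Sigma$ has no boundary and $G$ is planar, then by (E) a subgraph with at most one vertex satisfies (a). Otherwise the hypothesis says that every open disk bounded by a cycle of length at most 5 is a face.

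Take the subgraph given by Theorem 2. Keep its faces of kinds (a) and (b). Refine those of kind (c′), which have bounded boundary length, by Proposition 3. For a face $h$ of kind (d′), the graph $G_h$ is a clean tube with disjoint ends, and we refine it by Proposition 8. The resulting subgraph is good, and its size is bounded in terms of $\Sigma$ and $k$. ∎
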